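\documentclass{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\title{A sharp volume threshold for the Pestov--Ionin theorem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\maketitle

\section{Introduction}
Call a compact set $\Omega\subset\mathbb R^n$ a \emph{body} if it is bounded by a smooth connected hypersurface with principal curvatures in $[-1,1]$. Pestov and Ionin \cite{PI} proved that every body in the plane contains a unit disk. For $n\ge3$ a body need not contain a unit ball, and in $\mathbb R^3$ it can even have less volume than the unit ball.

In this note we determine, up to a polynomial factor in $n$, how much volume a body needs in order to contain no unit ball. Let $V_n$ be the infimum of the volumes of such bodies, and let $\omega_n$ be the volume of the unit ball. We prove that there are absolute constants $c,C>0$ such that, for all $n\ge 3$,
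\[ c\,n^{-10}\,(\sqrt3)^{n}\,\omega_n\ \le\ V_n\ \le\ C\,n^{2}\,(\sqrt3)^{n}\,\omega_n. \]
So the Pestov--Ionin theorem returns in high dimensions, with no assumption on topology or diameter, and it holds up to a sharp threshold. Consider the bodies with no more volume than a ball of a fixed radius $\lambda\ge1$.
\begin{itemize}
\item If $\lambda<\sqrt3$ and $n$ is large, then all of them contain a unit ball.
\item If $\lambda>\sqrt3$, then their least inradius tends to $\frac2{\sqrt3}-1\approx0.15$ as $n\to\infty$. This is the least inradius of any body whatsoever.
\end{itemize}

For the lower bound we split a body with no unit ball into a fat part and a thin part. The connectedness of the boundary provides a surface spanning a segment that crosses the body once. If the volume is small, a random displacement of length less than $\sqrt3$ moves this surface off the fat part. We then count points where the displacement is tangent to the boundary. The count is odd before the move and even after it. The number $\sqrt3$ is the distance one can travel along a tangent line while staying within distance $1$ of a unit sphere. For the upper bound we build a new fishbowl whose washer is long and slowly tilted.

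\subsection{History}
Lagunov \cite{L1,L2} showed that every body contains a ball of radius $\frac2{\sqrt3}-1$, and his fishbowl shows that this cannot be improved (see also \cite{H} and \cite[Section 11.C]{PZ}). Lagunov and Fet \cite{LF} found the optimal radius $\frac{\sqrt6}2-1$ for spheres in $\mathbb R^3$. Alexander and Bishop \cite{AB} carried the underlying analysis of the cut locus over to Riemannian manifolds.

Burago and Petrunin asked whether a sphere in $\mathbb R^3$ with principal curvatures in $[-1,1]$ must enclose at least the volume of the unit ball. Qiu \cite{Q1} proved that it encloses a unit ball if it lies in an open ball of radius $2$, and Tao treated the star-shaped case. Petrunin gave a counterexample of genus $2$, and Matveev reduced its volume to about $1.44$. Bolan \cite{B} and Qiu \cite{Q2} then found counterexamples of genus $0$; their papers give accounts of all these contributions.

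Lagunov's theorem gives $V_n\ge(\frac2{\sqrt3}-1)^n\omega_n$. The volume of Matveev's example lies in a washer, obtained by revolving the deltoid between three mutually tangent unit circles, and the same construction in $\mathbb R^n$ gives $V_n\le2^{n+o(n)}\omega_n$. Qiu \cite{Q2} conjectures that this washer is optimal in $\mathbb R^3$ for even positive genus. Our result shows that it is exponentially far from attaining $V_n$ in high dimensions.

We borrow Lagunov's separation lemma (Lemma~\ref{lem:twins}) and his observation that a body which is thin everywhere has disconnected boundary. Moving a complex at random to avoid a small set is in the spirit of Federer and Fleming \cite{FF}, and the Jacobian comparison in Lemma~\ref{lem:random} is familiar from mass transport \cite{M}. Our example uses the deltoid and the overall plan of the earlier fishbowls, and is thickened as in \cite{B}.

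\section{The fat part and the thin part}
\label{sec:thin}
In Sections \ref{sec:thin}--\ref{sec:dodge}, $n\ge3$ and $\Omega$ is a body containing no unit ball. We write $S=\partial\Omega$, and $|\cdot|$ denotes volume as well as length. The inradius of $\Omega$ is less than $1$. After a dilation by a factor arbitrarily close to $1$, we may therefore assume that the principal curvatures $k_i$ lie in $(-1,1)$. Let $\nu$ be the outward unit normal and put $x^\pm=x\pm\nu(x)$. The map $E(x,t)=x+t\nu(x)$ is a local diffeomorphism on $S\times[-1,1]$.

The outer collar of $\Omega$ may overlap itself and $\Omega$, so we attach it abstractly. Set
\[ W=\Omega\cup\big(S\times[0,1]\big),\qquad Z=\partial W=S\times\{1\},\qquad W^\circ=W\setminus Z, \]
where $S$ is identified with $S\times\{0\}$. The inclusion of $\Omega$ and the map $E$ define an immersion $j:W\to\mathbb R^n$. A lift of a path through $j$ or $E$ is determined by any one of its points, and lifts to the interior depend continuously on the path. The collar coordinate changes at most at unit speed along a lift. Hence every path of length less than $1$ starting in $\Omega$ lifts to $W^\circ$.

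Some longer paths lift as well. For $x\in S$ consider the convex lens
\[ L_x=\{y:\ |y-x^+|<2,\ |y-x^-|<2\}. \]
It meets the tangent plane at $x$ in the open ball of radius $\sqrt3$ about $x$.

\begin{lemma}
\label{lem:lens}
There is a smooth map $\sigma_x=(\pi_x,t_x):L_x\to S\times(-1,1)$ with $E\circ\sigma_x=\mathrm{id}$ and $\sigma_x(x)=(x,0)$, and it satisfies
\begin{equation}
1+t_x(y)\le|y-x^-|,\qquad 1-t_x(y)\le|y-x^+|. \label{eq:lens}
\end{equation}
There is also a continuous map $\hat\sigma_x:L_x\to W^\circ$ with $j\circ\hat\sigma_x=\mathrm{id}$ and $\hat\sigma_x(x)=x$.
\end{lemma}

\begin{proof}
Give $S\times(-1,1)$ the flat metric pulled back by $E$. Then $\nabla t=\nu$, and on $\nu^\perp$ the Hessian of $t$ has eigenvalues $\frac{k_i}{1+tk_i}\in[-\frac1{1-t},\frac1{1+t}]$. So the Hessians of both functions $\frac12(1\pm t)^2$ are at most the identity. Along the lift of a segment from $x$, Taylor's formula gives
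\[ (1\pm t)^2\le1\pm2\langle\nu(x),y-x\rangle+|y-x|^2=|y-x^\mp|^2. \]
If the segment lies in $L_x$, this keeps $|t|$ bounded away from $1$, so the whole segment lifts. Its endpoint defines $\sigma_x$. To define $\hat\sigma_x(y)$, lift the segment from $\pi_x(y)\in S$ to $y$ through $j$; it has length $|t_x(y)|<1$.
\end{proof}

A \emph{foot} of $p\in\Omega$ is a point of $S$ nearest to $p$. Two distinct feet of the same point are \emph{twins}.

\begin{lemma}[Lagunov]
\label{lem:twins}
Twins $x,x'$ satisfy $|x^+-x'^+|\ge2$.
\end{lemma}

\begin{proof}
Suppose not, and let $x,x'$ be feet of $p$ at distance $r<1$. Put $b=x+s\nu(x)$ and $b'=x'+s\nu(x')$, with $s<1$ close to $1$. The triangle $pbb'$ lies in $L_x\cap L_{x'}$, and each point of $[b,b']$ is at distance less than $1$ from $x^+$ or from $x'^+$. Write $t=t_x$ and $t'=t_{x'}$. By \eqref{eq:lens}, $\max(t,t')>0$ on $[b,b']$. On $[p,b]$ we have $t(y)=|y-p|-r\ge t'(y)$, because $t'$ is $1$-Lipschitz and $t'(p)=-r$. Likewise $t'\ge t$ on $[p,b']$.

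The Knaster--Kuratowski--Mazurkiewicz lemma now gives a point of the triangle common to the closed sets
\[ \{\max(t,t')\le0\},\qquad\{t\ge\max(0,t')\},\qquad\{t'\ge\max(0,t)\}. \]
There $t=t'=0$, so $\sigma_x=\sigma_{x'}$ at this point, as $S$ is embedded. By uniqueness of lifts they also agree at $p$, which gives $x=x'$.
\end{proof}

Since $x^+=p+(1+r)\nu(x)$, feet $x\ne x'$ of a point at depth $r$ satisfy
\begin{equation}
|\nu(x)-\nu(x')|\ge\tfrac2{1+r}>1,\qquad|\nu(x)+\nu(x')|^2\le8r. \label{eq:normals}
\end{equation}
So each point has finitely many feet, and the set of pairs of twins is compact. For $x\in S$ let $r(x)<1$ be the largest $r$ such that $x$ is a foot of $x-r\nu(x)$. The cut point $x-r(x)\nu(x)$ is not a focal point, so it has a second foot. Thus every point of $S$ has a twin.

For convenience set
\[ R=\sqrt{3-3/n},\qquad\varepsilon=(10n)^{-2},\qquad\eta=\varepsilon/n. \]
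The \emph{fat part} $F$ is the union of all closed balls of radius $\varepsilon$ contained in $\Omega$. It is compact. The \emph{thin part} is $\Omega\setminus F$. A point of the thin part has depth less than $\varepsilon$, and each of its feet has $r(x)<\varepsilon$.

\begin{lemma}
\label{lem:lines}
There is a smooth field of lines $\ell$ on $\Omega\setminus F$, normal to $S$ along $S\setminus F$, with the following property. Let $|v|\le R$, and suppose that either $q\in S$ and $v\perp\nu(q)$, or $q\in\Omega\setminus F$ and $v\perp\ell(q)$. Then the segment from $q$ to $q-v$ has a lift to $W^\circ$ starting at $q$.
\end{lemma}

We write $q\ominus v\in W^\circ$ for the other end of this lift.

\begin{proof}
For $x\in S$ let $P_x$ be the orthogonal projection onto $\mathbb R\nu(x)$. By \eqref{eq:normals}, any two feet of a thin point have $\|P_x-P_{x'}\|<3\sqrt\varepsilon$. Limits of feet are feet. Hence a partition of unity gives a smooth symmetric matrix field $P$ on $\Omega\setminus F$ such that $\|P(q)-P_x\|\le4\sqrt\varepsilon$ for every foot $x$ of $q$, with $P(x)=P_x$ on $S\setminus F$. Let $\ell(q)$ be the eigenline of its largest eigenvalue, which is simple. The sine of the angle between $\ell(q)$ and $\nu(x)$ is at most $5\sqrt\varepsilon=\frac1{2n}$. If $v\perp\ell(q)$ and $|v|\le R$, then
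\[ |q-v-x^\pm|\le\varepsilon+\sqrt{R^2+1+R/n}\le\varepsilon+\sqrt{4-1/n}<2. \]
So the segment lies in $L_x$. Since $\hat\sigma_x(q)=q$, the map $\hat\sigma_x$ lifts it. If $q\in S$ and $v\perp\nu(q)$, the segment lies in $L_q$ because $R<\sqrt3$.
\end{proof}

\section{Finding a ceiling}
We need many places at which a straight line crosses $\Omega$ exactly once. For $\xi\in\mathbb R^n$ define
\[ a(\xi)=\max_{x,x'\text{ twins}}\ \min\big(\langle\xi,x^+\rangle,\langle\xi,x'^+\rangle\big). \]
Think of $\xi$ as pointing up. The maximum turns out to be attained at a ceiling, where the outward normal points straight down.

\begin{lemma}
\label{lem:ceiling}
The function $a$ is convex. If it is differentiable at a unit vector $\xi$, then $z=\nabla a(\xi)$ equals $x_0^+$ for some $x_0\in S$ with $\nu(x_0)=-\xi$. Moreover,
\begin{equation}
\langle q-z,\xi\rangle<3\ \text{ on }\Omega,\qquad\langle q-z,\xi\rangle<1+2\varepsilon\ \text{ on }\Omega\setminus F. \label{eq:heights}
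\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be any unit vector. Let a maximizing pair be feet of $p$, at distance $r$. List all feet $x_1,\dots,x_k$ of $p$, with normals $\nu_i$, so that the numbers $h_i=\langle\xi,\nu_i\rangle$ are nonincreasing. Then $a(\xi)=\langle\xi,x_2^+\rangle$. We claim that $\nu_2=-\xi$. Suppose not. Then $|h_2|<1$, since $\nu_1\ne\nu_2$.

Near $p$ the distance to $S$ is the minimum of the functions $d_i=-t_{x_i}$, and the feet of $q$ are the points $\pi_{x_i}(q)$ for the minimizing indices. As $\delta\to0$,
\[ d_i(p+\delta w)=r-\delta\langle w,\nu_i\rangle+O(\delta^2),\qquad\pi_{x_i}(p+\delta w)^+=x_i^++\delta A_iw+O(\delta^2). \]
Here $A_i\nu_i=0$, and on $\nu_i^\perp$ the operator $A_i=(1+d\nu)(1-r\,d\nu)^{-1}$ is symmetric and positive definite. So $\langle\xi,A_i\xi\rangle>0$ whenever $h_i=h_2$. Fix a small $\mu>0$ and let $w$ run through the following segment.
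\begin{itemize}
\item If $h_1>h_2$, go from $\xi+\mu\nu_2$ to $\xi+\mu^{-1}\nu_2$. No index $i\ge3$ ever maximizes $\langle w,\nu_i\rangle$, and $\langle\xi,A_2w\rangle=\langle\xi,A_2\xi\rangle>0$.
\item If $h_1=h_2$, go from $\xi+\mu\nu_1$ to $\xi+\mu\nu_2$. Only indices with $h_i=h_2$ can maximize $\langle w,\nu_i\rangle$, and all of these have $\langle\xi,A_iw\rangle>0$.
\end{itemize}
In both cases the unique maximizing index is $1$ at the start and $2$ at the end. For small $\delta>0$, some point $p+\delta w$ therefore has two feet, and both satisfy $\langle\xi,x^+\rangle>a(\xi)$. This contradiction proves the claim.

In particular $h_1>h_2$, so $a(\xi')\ge\langle\xi',x_2^+\rangle$ for all $\xi'$ near $\xi$, with equality at $\xi$. By homogeneity, the continuous function $a$ is locally supported from below by a linear function at every nonzero point. It is therefore convex along each segment missing the origin, and by continuity along all segments. Where it is differentiable, $\nabla a(\xi)=x_2^+$.

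Finally let $x$ be a foot of $q\in\Omega$, and let $x'$ be a second foot of the cut point $p'=x-r(x)\nu(x)$. One of $x^+,x'^+$ has height at most $a(\xi)=\langle z,\xi\rangle$. Both are at distance $1+r(x)$ from $p'$, and $|q-p'|\le r(x)$. So $\langle q-z,\xi\rangle\le1+2r(x)$, which gives \eqref{eq:heights}.
\end{proof}

\section{Dodging the fat part}
\label{sec:dodge}
In this section we assume that, for a small absolute constant $c>0$ chosen in Lemma~\ref{lem:random},
\begin{equation}
|\Omega|\le c\,n^{-10}3^{n/2}\omega_n. \label{eq:small}
\end{equation}

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$, let $B_r$ be the open ball of radius $r$ about $0$, and put
\[ \phi(g)=m(|g|)\,\frac g{|g|},\qquad m(r)=\gamma(B_r)^{1/n}. \]
This is a diffeomorphism onto $B_1$ which carries $\gamma$ to the uniform probability measure. Its derivative is symmetric and positive definite. It is also $1$-Lipschitz, because $m(r)/r$ is decreasing and at most $1$.

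Call a triple of vectors $(g_0,g_1,g_2)$ \emph{blocked at} $y$ if
\[ \operatorname{dist}\big(y+R\phi(\lambda_0g_0+\lambda_1g_1+\lambda_2g_2),\,F\big)\le\eta \]
for some $\lambda_0,\lambda_1,\lambda_2\ge0$ with $\lambda_0^2+\lambda_1^2+\lambda_2^2=1$.

\begin{lemma}
\label{lem:random}
Let $g_0,g_1,g_2$ be independent standard Gaussian vectors.
\begin{itemize}
\item[(a)] For each $y$, the triple is blocked at $y$ with probability at most $\frac1{100}$.
\item[(b)] With probability at least $\frac{99}{100}$, it is blocked at none of the points $\nabla a(g_0)+t\,g_0/|g_0|$ with $0\le t\le4$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be the open $4\eta$-neighborhood of $F$. Kneser's inequality \cite{K} states that $|A+B_{\mu r}|\le\mu^n|A+B_r|$ for bounded $A\subset\mathbb R^n$, $r>0$ and $\mu\ge1$. Applied to the centers of the balls making up $F$, it gives $|U|\le(1+4/n)^n|F|\le e^4|\Omega|$.

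Fix $\lambda$ and a convex function $b$ on $\mathbb R^n$, and put $g=\sum\lambda_ig_i$. We claim that
\begin{equation}
\mathbb P\big(\nabla b(g_0)+R\phi(g)\in U\big)\le\frac{|U|}{\omega_nR^n}. \label{eq:point}
\end{equation}
The vector $g$ is standard Gaussian and is independent of $g'=g_0-\lambda_0g$. Condition on $g'$, and suppose first that $b$ is smooth. The map $g\mapsto\nabla b(\lambda_0g+g')+R\phi(g)$ has symmetric derivative at least $R\,D\phi$. So it is injective, and its Jacobian is at least $R^n\det D\phi$, which is $R^n\omega_n$ times the Gaussian density. This proves \eqref{eq:point} for smooth $b$. In general, mollify $b$. The gradients converge almost everywhere and $U$ is open, so Fatou's lemma applies.

We use \eqref{eq:point} with $b=\langle y,\cdot\rangle$ for (a), and with $b=a+t|\cdot|$ for (b). Outside an event of probability $\frac1{200}$ we have $\sum|g_i|^2\le600n$, and then $\lambda\mapsto R\phi(\sum\lambda_ig_i)$ is $R\sqrt{600n}$-Lipschitz. Choose a net of $O(n\eta^{-2})$ values of $\lambda$ and $O(\eta^{-1})$ values of $t$, so that rounding either parameter moves the point by at most $\eta$. If the triple is blocked, one of these $O(n^{10})$ points lies in $U$. Since $R^n\ge\frac12\,3^{n/2}$, assumption \eqref{eq:small} bounds the probability of this by $O(c)$, which is at most $\frac1{200}$ for small $c$.
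\end{proof}

Now fix a vector $g_0$ such that $a$ is differentiable at $g_0$, $|\phi(g_0)|\ge0.9$, and the conditional probability that (b) fails, given $g_0$, is at most $\frac1{15}$. This is possible by Markov's inequality, since $0.9^n+\frac{15}{100}<1$. Put
\[ \xi=g_0/|g_0|,\qquad z=\nabla a(\xi)=x_0^+,\qquad v_0=R\phi(g_0). \]
Then $v_0$ is a multiple of $\xi$ with $1+2\varepsilon<|v_0|<\sqrt3$. Taking $\lambda=(1,0,0)$ shows that $z+t\xi+v_0\notin F$ for $0\le t\le4$. Together with \eqref{eq:heights}, this gives
\begin{equation}
z+t\xi\notin\Omega\qquad\text{for all }t\ge|v_0|. \label{eq:free}
\end{equation}
Let $\tau$ be the lift of the ray $z+t\xi$ which starts at $(x_0,1)\in Z$, continued until it first returns to $Z$. By \eqref{eq:heights} this happens at a time at most $4$.

\begin{lemma}
\label{lem:once}
The path $\tau$ meets $S\subset W$ exactly twice, both times transversally.
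\end{lemma}

\begin{proof}
The path runs through the collar and enters $\Omega$ at $x_0$, at time $1$. By \eqref{eq:free} it can be in $\Omega$ only at times in $[1,\sqrt3)$. Suppose that it is tangent to $S$ somewhere, or that it leaves $\Omega$ and comes back. Take the point of tangency, or the point of the excursion with the largest collar coordinate. In either case we get a time $t$ with
\[ \tau(t)=(x,s),\qquad s\ge0,\qquad\nu(x)\perp\xi,\qquad1+s\le t<\sqrt3-s. \]
Then $s<\frac12$, and
\[ |z-x^\pm|^2=t^2+(1\mp s)^2<(\sqrt3-s)^2+(1+s)^2\le4. \]
So the segment from $z$ to $z+t\xi=x+s\nu(x)$ lies in $L_x$. Its lifts $\tau$ and $\hat\sigma_x$ agree at time $t$, and hence everywhere. This gives $\tau(0)=\hat\sigma_x(z)\in W^\circ$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:span}
There are a compact surface $\Sigma$, an arc $I\subset\partial\Sigma$, and continuous maps $f:\Sigma\to W$ and $v:\Sigma\to B_R$ such that
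\begin{itemize}
\item $f|_I$ is the path $\tau$, and $f(\partial\Sigma\setminus I)\subset Z$;
\item $v=v_0$ on $I$;
\item $j(f(u))+v(u)\notin F$ for every $u\in\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $S$ is connected, so is $\mathbb R^n\setminus\Omega$. With $\mathbb Z/2$ coefficients, Lefschetz and Alexander duality give
\[ H_1(W,Z)\cong H_1(\Omega,S)\cong H^{n-1}(\Omega)\cong\tilde H_0(\mathbb R^n\setminus\Omega)=0. \]
So $\tau$ bounds a singular $2$-chain modulo $Z$. Gluing the triangles of this chain along matching edges, in pairs, gives $\Sigma$, $I$ and $f$.

Triangulate $\Sigma$ so that $I$ is a subcomplex and the image of each triangle under $j\circ f$ has diameter at most $\eta$. For a vertex $u$ write $y_u=j(f(u))$. We assign a vector to each simplex, giving $g_0$ to the vertices and edges of $I$. Below, $g'$ and $g''$ are independent standard Gaussian vectors.
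\begin{itemize}
\item For each vertex $u$, choose $g_u$ so that $(g_u,g',g'')$ is blocked at $y_u$ with probability at most $\frac1{15}$. This is possible by Lemma~\ref{lem:random}(a), and on $I$ it holds by the choice of $g_0$.
\item For each edge $e\not\subset I$, choose $g_e$ so that, for both ends $u$ of $e$, the triple $(g_u,g_e,g'')$ is blocked at $y_u$ with probability at most $\frac17$. A Gaussian choice fails with probability at most $2\cdot\frac7{15}<1$.
\item For each triangle $\Delta$, choose $g_\Delta$ so that, for all six flags $u\in e\subset\Delta$, the triple $(g_u,g_e,g_\Delta)$ is not blocked at $y_u$. When $e\subset I$ we ask this only for coefficients with $\lambda_1=0$. A Gaussian choice fails with probability at most $\frac67$.
\end{itemize}
Each flag corresponds to a triangle of the barycentric subdivision, with barycentric coordinates $(\mu_0,\mu_1,\mu_2)$. On this triangle put
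\[ v=R\phi(\lambda_0g_u+\lambda_1g_e+\lambda_2g_\Delta), \]
where $\lambda$ is the unit vector proportional to $(\mu_0,\mu_1,\mu_2)$ if $e\not\subset I$, and to $(\mu_0+\mu_1,0,\mu_2)$ if $e\subset I$. These formulas agree on common edges and give $v=v_0$ on $I$. The point $y_u+v$ is farther than $\eta$ from $F$, while $j\circ f$ is within $\eta$ of $y_u$. So $j\circ f+v$ misses $F$.
\end{proof}

\section{A tilted fishbowl}
\label{sec:example}
The outer cusp of Matveev's washer is at distance $2$ from its axis. Sliding the deltoid inward until one of its three circles is centered on the axis would reduce this distance to $\sqrt3$. But that circle would then sweep out a closed sphere, leaving no passage. We stretch this sphere into a long horizontal tube and tilt the deltoid slowly along it. The tube can then be opened upward at one end and downward at the other. As in \cite{B}, we first describe a limiting body whose thin part has thickness $0$.

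Use coordinates $(w,s,y)\in\mathbb R^{n-2}\times\mathbb R\times\mathbb R$, with $y$ vertical. Let $\Lambda$ be large, let $J=[-\Lambda-2,\Lambda+2]$, and let $\rho$ be the distance from $(w,s)$ to $\{0\}\times J$. Fix a smooth nondecreasing function $\theta_0$ equal to $-\frac\pi6$ on $(-\infty,-1]$ and to $\frac\pi6$ on $[1,\infty)$, and put $\theta=\theta(s)=\theta_0(s/\Lambda)$. In the $(\rho,y)$-plane write $e_\alpha=(\cos\alpha,\sin\alpha)$. Let $\Delta_\theta$ be the closed deltoid between the unit circles centered at $0$ and $2e_{\theta\pm\pi/6}$. Its cusps are $e_{\theta\pm\pi/6}$ and $\sqrt3\,e_\theta$. The central piece of the limiting body has three parts:
\begin{itemize}
\item The washer $D=\{(\rho,y)\in\Delta_{\theta(s)}\}$.
\item The sheet $M=\{y=\beta(\rho)\tan\theta(s),\ \rho\ge\sqrt3\cos\theta(s)\}$. Here $\beta$ is a fixed smooth function with $|\beta''|\le1$, equal to $\rho$ for $\rho\le2$ and to $0$ for large $\rho$. The sheet leaves the outer cusp tangentially.
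\item The tube $T$, consisting of the points at distance $1$ from the following set $G$ in the $(s,y)$-plane. Take $J\times\{0\}$, an upward ray from its left end, and a downward ray from its right end. Fill in each of the two right angles up to the circular arc of radius $2$ tangent to both its sides.
\end{itemize}
Every point at distance less than $2$ from $G$ has a unique nearest point in $G$. So $T$ is a $C^{1,1}$ hypersurface with principal curvatures in $[-1,1]$. It coincides with $\{\rho^2+y^2=1\}$ in the region
\[ \{|s|\le\Lambda\}\cup\{s\le-\Lambda,\ y\le0\}\cup\{s\ge\Lambda,\ y\ge0\}. \]
This region contains $D$, because $\Delta_{-\pi/6}$ lies in $y\le0$ and $\Delta_{\pi/6}$ lies in $y\ge0$. Thus the inner arcs of the deltoids form a belt on $T$, and the washer lies outside the tube. The belt divides the rest of $T$ into an upper part and a lower part. The sheet does not meet $T$, since $\rho\le1$ on $T$ and $\rho\ge\frac32$ on $M$.

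The complement of $D\cup M\cup T$ is bounded by three \emph{faces}. The inner face is $T$. The upper face consists of $M$, the upper arcs of the deltoids, and the upper part of $T$. The lower face is defined in the same way.

\begin{lemma}
\label{lem:faces}
The faces are $C^{1,1}$ hypersurfaces whose principal curvatures are at most $1+C_1/\Lambda$ in absolute value, where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
The pieces are tangent along their common boundaries, and $T$ has been dealt with. Each remaining piece is swept out by a curve in the $(\rho,y)$-plane depending smoothly on $\theta$. Suppose first that $\theta$ is constant. If $(\nu_\rho,\nu_y)$ is the unit normal of the curve, each principal curvature is, up to sign, the curvature of the curve, $\nu_\rho/\rho$, or $0$.

On $M$ these are less than $1$ in absolute value. The upper arc has curvature $1$ and consists of the points $2e_{\theta+\pi/6}-e_\alpha$ with $\theta+\frac\pi6\le\alpha\le\theta+\frac\pi2$. As $0\le\theta+\frac\pi6\le\frac\pi3$, we have $\cos(\theta+\frac\pi6)\ge\max(\cos\alpha,0)$. Hence
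\[ \rho=2\cos(\theta+\tfrac\pi6)-\cos\alpha\ge|\cos\alpha|=|\nu_\rho|. \]
The lower arc is symmetric.

Where $\theta$ varies we have $\rho=|w|$, and the piece is obtained by revolving a surface in $(\rho,s,y)$-space that does not depend on $n$. Since $\theta'=O(1/\Lambda)$ and $\theta''=O(1/\Lambda^2)$, the principal curvatures of this surface differ from those with $\theta$ frozen by $O(1/\Lambda)$. Revolving adds only the curvature $\nu_\rho/\rho$, and $|\nu_\rho|$ is at most its frozen value.
\end{proof}

Outside a bounded set, the central piece consists of the hyperplane $y=0$ and two vertical half-cylinders of radius $1$. We close it up with further sheets of thickness $0$. First bend the hyperplane down, far away, into a large tank with a flat lid and a flat floor. Lead the lower cylinder straight down to the floor. Lead the upper one through a wide U-turn and down to a distant part of the lid.

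At each of these two places, remove from the wall the disk of radius $2$ about the axis of the cylinder, and stop the cylinder at distance $1$ from the wall. Join the two by revolving a quarter of a unit circle centered at distance $2$ from the axis. The principal curvatures of this joint are, up to sign, $1$ and $\frac{\cos\alpha}{2-\cos\alpha}$ with $0\le\alpha\le\frac\pi2$. All the added pieces thus have principal curvatures in $[-1,1]$.

Call the resulting compact set $K$. The joint in the floor connects the inner face to the outside of the tank, which continues the upper face. The joint in the lid connects the inner face to the inside of the tank, which continues the lower face. So the faces of $K$ form a single connected closed hypersurface, which covers each sheet twice.

\section{The final assembly}

\begin{theorem}
There are absolute constants $c,C>0$ such that the following hold for every $n\ge3$.
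\begin{itemize}
\item[(i)] Every body in $\mathbb R^n$ of volume less than $c\,n^{-10}3^{n/2}\omega_n$ contains a unit ball.
\item[(ii)] Some body in $\mathbb R^n$ of volume at most $C\,n^23^{n/2}\omega_n$ has inradius at most $(1+\frac3n)(\frac2{\sqrt3}-1)<1$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Suppose that $\Omega$ is a counterexample. After the slight dilation of Section~\ref{sec:thin} it still satisfies \eqref{eq:small}, so Lemma~\ref{lem:span} gives a map
\[ \Psi=(f,v):\Sigma\to W\times B_R \]
of a surface into a $2n$-dimensional manifold. Consider the $(2n-2)$-dimensional manifold
\[ N=\{(x,v):\ x\in S,\ v\perp\nu(x),\ |v|<R\}. \]
By Lemma~\ref{lem:lines}, the formula $\Phi_s(x,v)=(x\ominus sv,\,v)$, for $0\le s\le1$, defines a proper homotopy of maps $N\to W\times B_R$.

No $\Phi_s$ meets $\Psi(\partial\Sigma)$. Indeed, on $\partial\Sigma\setminus I$ the map $f$ takes values in $Z$, while $x\ominus sv\in W^\circ$. On $I$ we have $v=v_0$. If $x\ominus sv_0$ were a point of $\tau$, the lifted segment from that point to $x$ would be part of $\tau$, by uniqueness of lifts. Then $\tau$ would be tangent to $S$ at $x$, contrary to Lemma~\ref{lem:once}.

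The mod $2$ intersection number of $\Psi$ with $\Phi_s$ is therefore defined and independent of $s$. We compute it twice. All the disjointness conditions we use are open, so we may perturb $\Psi$ slightly, keeping it fixed on $I$, to make it smooth and transverse to the maps involved.

For $s=0$ we count the points of $f^{-1}(S)$ where $\langle v,\nu\circ f\rangle=0$. By Lemma~\ref{lem:once}, $f^{-1}(S)$ is a compact $1$-manifold with exactly two boundary points. The function $\langle v,\nu\circ f\rangle$ is negative at the one where $\tau$ enters $\Omega$, and positive at the one where it leaves. So the intersection number is odd.

For $s=1$ consider the $(2n-1)$-dimensional manifold
\[ N'=\{(q,v):\ q\in\Omega\setminus F,\ v\perp\ell(q),\ |v|<R\}, \]
whose boundary is the part of $N$ over $S\setminus F$. By Lemma~\ref{lem:lines}, the map $\Phi'(q,v)=(q\ominus v,\,v)$ extends $\Phi_1$ from $\partial N'$ to $N'$. If $\Psi(u)$ equals $\Phi_1(q,v)$ or $\Phi'(q,v)$, then $q=j(f(u))+v(u)$. By Lemma~\ref{lem:span}, this point lies in a fixed compact set disjoint from $F$. Hence all intersections with $\Phi_1$ occur on $\partial N'$, and the solution set of $\Psi(u)=\Phi'(q,v)$ is compact.

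There are no solutions with $u\in\partial\Sigma\setminus I$, as before, and none with $u\in I$, by \eqref{eq:free}. The solution set is thus a compact $1$-manifold whose boundary is the set of intersections of $\Psi$ with $\Phi_1$. So the intersection number is even, a contradiction.

(ii) Take the limiting body $K$ of Section~\ref{sec:example} with $\Lambda=C_1n$, enlarging $C_1$ if necessary. Its faces have principal curvatures at most $1+\frac1n$ in absolute value. All its volume is in $D\subset\{\rho\le\sqrt3,\ |y|\le1\}$, so
\[ |K|\le2\Big((2\Lambda+4)\,3^{(n-2)/2}\omega_{n-2}+3^{(n-1)/2}\omega_{n-1}\Big)=O\big(n^23^{n/2}\omega_n\big). \]
Here we used that $\omega_{n-2}$ and $\omega_{n-1}$ are $O(n\omega_n)$. A ball in $K$ lies in $D$, and the $(\rho,y)$ half-plane through its center cuts it in a disk of the same radius inside a deltoid. So $K$ has inradius at most $\frac2{\sqrt3}-1$.

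Near each point of $K$, the complement consists of one or two disjoint $C^{1,1}$ domains. For small $\delta>0$, the $\delta$-neighborhood of $K$ is therefore bounded by the parallel hypersurface of the faces, which is embedded, connected and $C^{1,1}$. As $\delta\to0$, its curvature bound, the enclosed volume and the inradius tend to those of $K$. Mollifying its signed distance function makes it smooth, at an arbitrarily small cost in each of the three. We may thus arrange that the principal curvatures are at most $1+\frac2n$ in absolute value. Dilating by $1+\frac2n$ gives a body, and multiplies the volume by at most $e^2$. For small $\delta$ this body satisfies both bounds in (ii).
\end{proof}

\begin{remark}
We have not optimized the powers of $n$ or the constants, and the theorem gives no new information in $\mathbb R^3$. Part (i) applies in particular to topological spheres. The example in (ii) has handles, as Petrunin's fishbowl does, and we leave open whether they can be plugged without raising the base $\sqrt3$.
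\end{remark}

\end{document}
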